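\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand\End{\operatorname{End}}
\newcommand\cover[1]{\widetilde{#1}}
\newcommand\F{{\mathbb F}}
\newcommand\Z{{\mathbb Z}}
\newcommand\Q{{\mathbb Q}}
\title{The abelian case of Borsuk's problem on homotopy domination}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{homotopy domination, capacity, homotopy idempotent, almost completion}
\subjclass[2020]{Primary 55P15; Secondary 55P55, 55P60}
\begin{document}

\begin{abstract}
Every infinite finitely generated abelian group, and more generally every finitely presented group with an element of infinite order or with infinitely many conjugacy classes, is shown to be the fundamental group of a finite $4$-complex which dominates infinitely many homotopy types. This answers a question of Ko{\l}odziejczyk, and for the infinite cyclic group the dimension cannot be lowered.
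\end{abstract}
\maketitle

\section{Background and Results}

A space $X$ is dominated by a space $Y$ if there are maps $\sigma : X \to Y$ and $\rho : Y \to X$ with $\rho\sigma \simeq 1_X$.
When $Y$ is a finite complex, the homology groups of $X$ are direct summands of finitely generated abelian groups, and so there are only finitely many possibilities for them.
This argument does not apply to universal covers.
Their homology groups are modules over a group ring, and if the group is infinite, a finitely generated module can have infinitely many non-isomorphic summands.

Throughout, spaces are connected and have the homotopy types of CW-complexes.
Maps and homotopies are based, which loses no generality for dominations or for homotopy equivalences.
The universal cover of $X$ is written $\cover{X}$, and modules are left modules.
The {\it capacity} of a finite complex is the number of homotopy types which it dominates \cite{Borsuk}.
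It is at most countable \cite{Mather}.

Borsuk asked in 1968 whether the capacity of a finite complex is always finite.
Ko{\l}odziejczyk gave a counterexample in \cite{K96}, and went on to study how the answer depends on the fundamental group.
Statements (1.1), (1.2) and (1.3) are proved in \cite{K03a}, \cite{K03b} and \cite{K05} respectively.
\begin{enumerate}
\item[(1.1)]
For each non-abelian poly-$\Z$ group $G$ and each $n \geq 3$, there is a finite $n$-complex of infinite capacity with fundamental group $G$.
\item[(1.2)]
A finite complex with finite fundamental group has finite capacity.
\item[(1.3)]
A finite complex $Y$ has finite capacity if $\pi_1(Y)$ is abelian and the groups $H_i(\cover{Y};\Z)$ are finitely generated.
\end{enumerate}

The question left open in \cite{K05} is whether every finite complex with abelian fundamental group has finite capacity.
A positive answer for groups of rank one is asserted in Corollary 3.7 of the preprint \cite{MM}, and the case of rank two is posed in Remark 3.8 there.
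However, the argument in \cite{MM} applies a lemma about finite complexes to a universal cover which is not finite.
We show that the answer is negative in every positive rank, and that commutativity plays no part.

\begin{thm}\label{thm:main}
Let $G$ be a finitely presented group which has an element of infinite order or has infinitely many conjugacy classes.
Then there is a finite $4$-complex with fundamental group $G$ which dominates infinitely many homotopy types of finite $4$-complexes with fundamental group $G$.
\end{thm}

Only finitely many finite groups have a given number of conjugacy classes \cite{Landau}, so an infinite residually finite group has infinitely many conjugacy classes.
Combining Theorem \ref{thm:main} with (1.2), we obtain the following.

\begin{cor}\label{cor:main}
Let $G$ be a finitely presented group which is residually finite or torsion-free; for example, a finitely generated abelian group.
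Then all finite complexes with fundamental group $G$ have finite capacity if and only if $G$ is finite.
\end{cor}

The second hypothesis in Theorem \ref{thm:main} is included for periodic groups, of which infinite finitely presented examples have been announced in \cite{Periodic}.
The only finitely presented groups for which we do not decide Borsuk's question are the infinite periodic ones with finitely many conjugacy classes.
We know of no such group.

For a prime $\ell$, the {\it almost $\ell$-completion} of $X$ is the fibrewise $\ell$-completion of $X \to B\pi_1(X)$; see \cite{BK} and \cite{HI}.
Only finitely many homotopy types of simply-connected finite complexes can share their rationalization and all their completions \cite{Wilkerson}.
Our examples show that this too fails as soon as the fundamental group is $\Z$.

\begin{thm}\label{thm:genus}
If $G$ has an element of infinite order, the dominated complexes in Theorem \ref{thm:main} can be chosen to have homotopy equivalent fibrewise rationalizations, and homotopy equivalent almost $\ell$-completions for every prime $\ell$.
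\end{thm}

Finally we determine when dimension three suffices for a free abelian group.

\begin{thm}\label{thm:three}
Let $r \geq 0$.
There is a finite complex of dimension at most $3$ with fundamental group $\Z^r$ and of infinite capacity if and only if $r \geq 2$.
\end{thm}

Thus the dimension in Theorem \ref{thm:main} is best possible.
Together with (1.1), this also settles dimension three for all poly-$\Z$ groups.

\begin{cor}
A poly-$\Z$ group is the fundamental group of a finite $3$-complex of infinite capacity if and only if it is not cyclic.
\end{cor}

The main examples depend on the elements $1+pf$ of $\Z[t,t^{-1}]$, which become units after $p$-completion although the only units of $\Z[t,t^{-1}]$ are $\pm t^k$.
Units of this kind account for infinite Picard groups in the work of Bass and Murthy \cite{BM}, and twisting an attaching map by a unit is a classical source of non-cancellation \cite{Hilton}.
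We use Whitehead products to confine attention to a cyclic subgroup, so that nothing need be known about the units of $\Z G$.
For the finiteness part of Theorem \ref{thm:three} we use an integral form of a technique of Hubbuck and Iwase \cite{HI}: homotopy idempotents are compared in a ring of homology endomorphisms modulo a radical, by means of the freeness of projective modules, and the comparison is then realized by a self-map.

\section{Four-dimensional complexes}

Let $\Gamma$ be Whitehead's quadratic functor.
For an abelian group $\Pi$, we write $\gamma : \Pi \to \Gamma(\Pi)$ for the universal quadratic map and put $[a,a'] = \gamma(a+a')-\gamma(a)-\gamma(a')$, which is bilinear.
By \cite{Whitehead}, there is a natural exact sequence of $\Z\pi_1(X)$-modules
$$
H_4(\cover{X}) \overset{b}\longrightarrow \Gamma(\pi_2(X)) \overset{i}\longrightarrow \pi_3(X) \longrightarrow H_3(\cover{X}) \longrightarrow 0,
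$$
where $i(\gamma(a))$ is the composite of $a$ with the Hopf map, and $b$ sends a cellular $4$-cycle to the class of its attaching map.
We put $W(X) = \ker i$.

Fix a finite $2$-complex $K$ with fundamental group $G$, and let $P = \pi_2(K)$.
As $P$ is a submodule of a free $\Z G$-module, it is a free abelian group.
Suppose that we are given an exact sequence
\begin{equation}\label{eq:resolution}
0 \longrightarrow F_1 \longrightarrow F_0 \longrightarrow M \longrightarrow 0
\end{equation}
of $\Z G$-modules with $F_0$ and $F_1$ free of finite rank, and elements $\omega_1,\dots,\omega_k$ of $\Gamma(M)$, where $k \geq 0$.
The wedge of $K$ with one $2$-sphere for each basis element of $F_0$ has second homotopy group $P \oplus F_0$.
Attaching $3$-cells along a basis of $F_1$ gives a complex $L$ with $\pi_2(L) = P \oplus M$.
We attach $4$-cells to $L$ along the classes $i(\omega_j)$, and denote the resulting finite complex by
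$$
X = X(M;\omega_1,\dots,\omega_k).
$$
It has $\pi_1(X) = G$ and $\pi_2(X) = P \oplus M$.

\begin{lem}\label{lem:homology}
The module $W(X)$ is generated by $\omega_1,\dots,\omega_k$, and $H_3(\cover{X}) = 0$.
If the $\omega_j$ are linearly independent over $\Z G$, then $b : H_4(\cover{X}) \to W(X)$ is an isomorphism.
\end{lem}
\begin{proof}
As $\dim L \leq 3$, the map $i$ is injective for $L$.
The module $\pi_3(X)$ is the quotient of $\pi_3(L)$ by the submodule generated by the $i(\omega_j)$, which gives the first statement.
The cellular boundary $C_3(\cover{X}) \to C_2(\cover{X})$ is injective by (\ref{eq:resolution}).
So $H_3(\cover{X}) = 0$ and $H_4(\cover{X})$ is free on the $4$-cells.
The map $b$ takes these cells to the $\omega_j$.
\end{proof}

Let $X' = X(M';\omega'_1,\dots,\omega'_l)$ be a second such complex, built on the same $K$.
We call a $\Z G$-homomorphism $\phi : M \to M'$ {\it admissible} if $\Gamma(\phi)(\omega_j) \in W(X')$ for all $j$.

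\begin{lem}\label{lem:dominate}
An admissible $\phi$ is realized by a map $X \to X'$ which is the identity on $K$ and induces $1_P \oplus \phi$ on $\pi_2$.
If the $\omega_j$ are linearly independent over $\Z G$ and there are admissible homomorphisms $\phi : M \to M'$ and $\psi : M' \to M$ with $\psi\phi = 1_M$, then $X'$ dominates $X$.
\end{lem}
\begin{proof}
Map $K$ by the inclusion, and the $2$-spheres according to the composite $F_0 \to M \to M' \subset \pi_2(X')$.
This composite vanishes on $F_1$, so the map extends over $L$.
It carries $i(\omega_j)$ to $i(\Gamma(\phi)(\omega_j)) = 0$, and so extends over $X$.

Under the further hypotheses, we obtain a composite $X \to X' \to X$ inducing the identity on $\pi_1(X)$ and on $\pi_2(X) = H_2(\cover{X})$.
By Lemma \ref{lem:homology} and the naturality of $b$, it induces the identity on all of $H_*(\cover{X})$.
It is therefore a homotopy equivalence.
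\end{proof}

To distinguish these complexes we use ranks.
For an abelian group $\Pi$, put $V = \Pi \otimes \Q$.
The rule $\gamma(a) \mapsto a \otimes a$ defines a homomorphism from $\Gamma(\Pi)$ to the symmetric tensors in $V \otimes V$, taking $[a,a']$ to $a \otimes a' + a' \otimes a$.
The {\it rank} of an element of $\Gamma(\Pi)$ is the rank of its image, regarded as a symmetric matrix.
A homotopy equivalence $X \to X'$ induces an automorphism $\theta$ of $G$ and an additive isomorphism $\Phi : \pi_2(X) \to \pi_2(X')$ such that
\begin{equation}\label{eq:semilinear}
\Phi(ga) = \theta(g)\Phi(a) \quad\text{and}\quad \Gamma(\Phi)(W(X)) = W(X'),
\end{equation}
and $\Gamma(\Phi)$ preserves ranks.

An element of a free abelian group is {\it primitive} if it is not divisible by any integer greater than $1$.
Two primitive elements which are rational multiples of each other agree up to sign.

\section{The proofs of Theorems \ref{thm:main} and \ref{thm:genus}}

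Suppose first that $G$ contains an element $t$ of infinite order.
Let $H = \langle t \rangle$ and $\Lambda = \Z H$.
Fix a prime $p$, and for $n \geq 0$ put
$$
f_n = t + t^2 + \dots + t^n \quad\text{and}\quad u_n = 1 + pf_n,
$$
so that $u_0 = 1$.
Let
$$
M = \Z G\,x \oplus \Z G\,z \oplus \Z[G/H]\,y,
$$
where $x$ and $z$ are free generators and $y$ is the coset $H$.
Right multiplication by $t-1$ is injective on $\Z G$ and has cokernel $\Z[G/H]$, so $M$ has a resolution (\ref{eq:resolution}).
We define
$$
w_n = u_nx + p^2z \quad\text{and}\quad X_n = X(M;[x,y],\gamma(w_n)).
$$
For fixed $n$, the elements $gx$ and $gw_n$ for $g \in G$, together with the elements $gy$ for $gH \in G/H$, are linearly independent over $\Q$.
Hence so are the tensors corresponding to $g[x,y] = [gx,gy]$ and $g\gamma(w_n) = \gamma(gw_n)$ for $g \in G$.
Thus $[x,y]$ and $\gamma(w_n)$ are linearly independent over $\Z G$.

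Next let $M' = \Z G\,x_1 \oplus \Z G\,x_2 \oplus \Z G\,z \oplus \Z[G/H]\,y$ and
$$
Y = X(M';[x_1,y],[x_2,y],\gamma(x_1+p^2z)).
$$
Since $H$ fixes $y$, for any element $a$ of $M$ or $M'$ we have
\begin{equation}\label{eq:linear}
[\lambda a,y] = \lambda[a,y] \quad\text{for all } \lambda \in \Lambda.
\end{equation}

\begin{prop}\label{prop:dominate}
The complex $Y$ dominates $X_n$ for every $n$.
\end{prop}
\begin{proof}
Write $f = f_n$ and $u = u_n$.
Define $\phi : M \to M'$ and $\psi : M' \to M$ by $\phi(y) = y$, $\psi(y) = y$ and
\begin{align*}
&\phi(x) = (1-pf)x_1 + p^2x_2, \qquad \phi(z) = z + f^2x_1 - ux_2,\\
&\psi(x_1) = ux, \qquad \psi(x_2) = f^2x, \qquad \psi(z) = z.
\end{align*}
The identity $(1-pf)u + p^2f^2 = 1$ in the commutative ring $\Lambda$ gives $\psi\phi = 1_M$ and $\phi(w_n) = x_1+p^2z$.
Also $\psi(x_1+p^2z) = w_n$.
Together with (\ref{eq:linear}), this shows that $\phi$ and $\psi$ are admissible.
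Now apply Lemma \ref{lem:dominate}.
\end{proof}

\begin{prop}\label{prop:distinct}
If $X_m \simeq X_n$, then $m = n$.
\end{prop}
\begin{proof}
Both complexes have second homotopy group $\Pi = P \oplus M$, which is free abelian.
An element of $W(X_n)$ is uniquely a finite sum
$$
\sum_{g \in G} c_g\,\gamma(gw_n) + \sum_{gH \in G/H} [\xi_{gH},gy], \qquad c_g \in \Z, \quad \xi_{gH} \in g\Lambda x.
$$
By the linear independence noted above, its rank is the number of non-zero $c_g$ plus twice the number of non-zero $\xi_{gH}$.
So the elements of rank one are the non-zero multiples of the $\gamma(gw_n)$.
The elements of rank two which are not sums of elements of $W(X_n)$ of rank one are the $[h\lambda x,hy]$ with $h \in G$ and $0 \neq \lambda \in \Lambda$.
The same description applies to $W(X_m)$.

Let $\theta$ and $\Phi$ be induced by a homotopy equivalence $X_m \to X_n$.
By (\ref{eq:semilinear}), $\Phi(w_m)$ is a rational multiple of some $gw_n$.
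Both are primitive, because $u_m$ and $u_n$ have constant term $1$.
Hence
\begin{equation}\label{eq:w}
\Phi(w_m) = \pm gw_n.
\end{equation}

Similarly $[\Phi(x),\Phi(y)] = [h\lambda x,hy]$ for some $h$ and some non-zero $\lambda \in \Lambda$.
Thus $\Phi(x)\cdot\Phi(y) = (h\lambda x)\cdot(hy)$ in the symmetric algebra of $\Pi \otimes \Q$.
By unique factorization, $\Phi(y)$ is a rational multiple of $h\lambda x$ or of $hy$.
The first case is impossible: $\Phi(y)$ is fixed by $\theta(t)$, and an element of infinite order fixes no non-zero element of $\Q G\,x$.
So $\Phi(y) = \pm hy$ by primitivity, and $\Phi(x) = \pm h\lambda x$.

Let $\chi : \Pi \to \Z G$ be the $x$-coordinate.
Then $\theta\chi\Phi^{-1} : \Pi \to \Z G$ is $\Z G$-linear and takes $\Phi(x)$ to $1$.
Therefore $h\lambda$, and so also $\lambda$, has a right inverse in $\Z G$.
Applying the $\Lambda$-linear projection $\Z G \to \Lambda$ which discards group elements outside $H$, we see that $\lambda$ is a unit of $\Lambda = \Z[t,t^{-1}]$.
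So $\lambda = \pm t^k$, and $\Phi(x) = \pm h'x$ for some $h' \in G$.

Now $\Phi(w_m) = \pm\theta(u_m)h'x + p^2\Phi(z)$.
Comparing $x$-coordinates with (\ref{eq:w}) gives
$$
\theta(u_m)h' \equiv \pm gu_n \pmod{p^2\Z G}.
$$
Modulo $p^2$, the left side has exactly $m+1$ non-zero coefficients and the right side has exactly $n+1$.
\end{proof}

Propositions \ref{prop:dominate} and \ref{prop:distinct} prove Theorem \ref{thm:main} when $G$ is not periodic.

\begin{proof}[Proof of Theorem \ref{thm:genus}]
Define endomorphisms $\alpha$ and $\beta$ of $M$, both fixing $y$, by
$$
\alpha(x) = u_nx, \quad \alpha(z) = z, \qquad \beta(x) = p^2x, \quad \beta(z) = (u_n-1)x + p^2z.
$$
Then $\alpha(w_0) = w_n$ and $\beta(w_0) = p^2w_n$.
So the basis $[x,y]$, $\gamma(w_0)$ of $W(X_0)$ is carried by $\Gamma(\alpha)$ to $u_n[x,y]$, $\gamma(w_n)$, and by $\Gamma(\beta)$ to $p^2[x,y]$, $p^4\gamma(w_n)$.
Thus $\alpha$ and $\beta$ are admissible, and are realized by maps $X_0 \to X_n$ inducing the identity of $G$.

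By Lemma \ref{lem:homology}, the only non-zero reduced homology groups of $\cover{X}_n$ are the free abelian groups $P \oplus M$ and $W(X_n)$.
As $u_n \equiv 1 \pmod p$, the first map induces an isomorphism on the $\F_p$-homology of universal covers.
The second induces an isomorphism on their $\Z[1/p]$-homology.
By \cite{BK}, a map of simply-connected spaces which is an isomorphism on $\F_\ell$-homology, or on rational homology, becomes an equivalence after $\ell$-completion, or rationalization, respectively.
Applying this to the fibres over $BG$, the first map gives the required equivalence at $p$, and the second gives all the others.
\end{proof}

For the rest of this section, $G$ is periodic and has infinitely many conjugacy classes.
There is a prime $q$ such that $G$ has infinitely many conjugacy classes of cyclic subgroups of order prime to $q$.
Indeed, if the orders of elements are bounded, any large prime will do.
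Otherwise either the odd parts or the $2$-parts of the orders are unbounded, and we take $q = 2$ or $q = 3$ accordingly.

Let $C = \langle c \rangle$ have order prime to $q$, and put $e_C = |C|^{-1}\sum_{g \in C} g$.
This is an idempotent of $(\Z/q^k)G$ for every $k \geq 1$, and $\F_qG\,e_C \cong \F_q[G/C]$.

\begin{lem}\label{lem:trace}
Let $C$ and $D$ be cyclic subgroups of order prime to $q$.
If $\F_q[G/C] \cong \F_q[G/D]$ as $\Z G$-modules, then $C$ and $D$ are conjugate.
\end{lem}
\begin{proof}
We use the Hattori--Stallings trace.
Let $A = (\Z/q^k)G$.
The projective modules $Ae_C$ and $Ae_D$ are isomorphic modulo the nilpotent ideal $qA$, and so are isomorphic.
Hence $e_C = aa'$ and $e_D = a'a$ for some $a,a' \in A$.
The sum of the coefficients over a conjugacy class $\kappa$ is the same for $aa'$ as for $a'a$.
Therefore $|C \cap \kappa|/|C|$ and $|D \cap \kappa|/|D|$ are congruent modulo every power of $q$, and so are equal.
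The class $\kappa = \{1\}$ gives $|C| = |D|$, and the class of a generator of $C$ shows that $D$ contains a conjugate of $C$.
\end{proof}

Let $\nu = 1 + c + \dots + c^{q-1}$.
As $(c-1)\nu = c^q-1$ and $c$ is a power of $c^q$, the ideal of $\Z C$ generated by $\nu$ contains $c-1$.
So $\Z C/(\nu)$ is the trivial module $\F_q$.
This is finite, so multiplication by $\nu$ is injective on $\Z C$.
Inducing to $G$ gives a resolution (\ref{eq:resolution}) of $\F_q[G/C]$.

Choose a finite generating set $S$ of $G$ containing $1$.
Let $F = \Z G\,x \oplus \Z G\,z$, put $w = \sum_{s \in S} sx + 2z$, and define
$$
X_C = X(F \oplus \F_q[G/C];\gamma(x),2\gamma(w)).
$$
The elements $gx$ and $gw$ for $g \in G$ are linearly independent over $\Q$, so $\gamma(x)$ and $2\gamma(w)$ are linearly independent over $\Z G$.
Since $\F_q[G/C]$ is a direct summand of $\F_qG$, Lemma \ref{lem:dominate} shows that every $X_C$ is dominated by $X_{\{1\}}$.
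The next result therefore completes the proof of Theorem \ref{thm:main}.

\begin{prop}
For each $C$, the subgroups $D$ with $X_C \simeq X_D$ lie in finitely many conjugacy classes.
\end{prop}
\begin{proof}
Let $\theta$ and $\Phi$ be induced by a homotopy equivalence $X_C \to X_D$.
Restricting $\Phi$ to torsion subgroups shows that $\F_q[G/\theta(C)] \cong \F_q[G/D]$.
By Lemma \ref{lem:trace}, $D$ is conjugate to $\theta(C)$.
It remains to show that there are only finitely many possibilities for $\theta$ up to inner automorphisms.

We work modulo torsion, in $P \oplus F$, where $x$ and $w$ are primitive.
The elements of rank one in $W(X_D)$ are the non-zero multiples of the $\gamma(gx)$ and of the $2\gamma(gw)$.
Hence each of $\Phi(x)$ and $\Phi(w)$ has the form $\pm gx$ or $\pm gw$.
The tensor $gw \otimes gw$ does not come from $W(X_D)$, so $\Phi(x) = \pm gx$ for some $g$.
Then $\Phi(\Z G\,x) = \Z G\,x$, and so $\Phi(w) = \pm hw$ for some $h$.
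Comparing $x$-coordinates modulo $2$ gives $\theta(S)g = hS$.
As $1 \in S$, we have $g \in hS$, and therefore $h^{-1}\theta(S)h \subset SS^{-1}$.
Only finitely many automorphisms map the generating set $S$ into the finite set $SS^{-1}$.
\end{proof}

\section{Homotopy idempotents of three-dimensional complexes}

In this section $R = \Z[t,t^{-1}]$.
This is a regular ring of dimension two whose maximal ideals have height two and finite index.
So a finitely generated $R$-module is finite if and only if it vanishes on localization at every prime of height at most one.
Finitely generated projective $R$-modules are free \cite{Bass}.

By an {\it algebra} we mean an $R$-algebra which is finitely generated as an $R$-module.
Idempotents $e$ and $e'$ of an algebra $A$ are {\it equivalent} if $Ae \cong Ae'$; that is, if $e = aa'$ and $e' = a'a$ for some $a \in eAe'$ and $a' \in e'Ae$.
We say that $A$ has property (F) if it has only finitely many equivalence classes of idempotents.
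Finite algebras have (F), as do matrix algebras over $R$, and (F) is preserved by finite products.
If $J$ is a nilpotent ideal and $A/J$ has (F), then so does $A$.

\begin{lem}\label{lem:index}
A subalgebra $A$ of finite index in an algebra $A'$ with property {\rm(F)} has property {\rm(F)}.
\end{lem}
\begin{proof}
The annihilator $\mathfrak a \subset R$ of $A'/A$ has finite index in $R$.
For an idempotent $e$ of $A$ we have $\mathfrak aA'e \subset Ae \subset A'e$.
So $Ae$ is isomorphic to an $A$-submodule lying between $\mathfrak aQ$ and $Q$, where $Q$ is one of finitely many finitely generated $A'$-modules.
Each $Q/\mathfrak aQ$ is finite.
\end{proof}

\begin{lem}\label{lem:torsion}
Let $I$ be an ideal of an algebra $A$, with $\delta I = 0$ for some non-zero $\delta \in R$.
If $A/I$ has property {\rm(F)}, then so does $A$.
\end{lem}
\begin{proof}
The noetherian ring $A$ has finitely many minimal prime ideals, and their intersection is nilpotent.
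Let $\mathfrak P_1,\dots,\mathfrak P_k$ be those which do not contain $I$.
Then $J = I \cap \mathfrak P_1 \cap \dots \cap \mathfrak P_k$ is nilpotent.
Each $\mathfrak P_j$ contains $\delta$, as $\delta I = 0$.

Consider $B = A/\mathfrak P_j$.
The image $R'$ of $R$ in $B$ is a domain of dimension at most one, and $B$ is torsion-free over $R'$.
If $R'$ is a field, then $B$ is finite.
Otherwise the field of fractions $\mathbb K$ of $R'$ is a global field, and $B \otimes_{R'} \mathbb K$ is a simple algebra.
The normalization $\mathcal O$ of $R'$ is a Dedekind domain in which $R'$ has finite index, and so $B$ has finite index in the $\mathcal O$-order $B\mathcal O$.
By the Jordan--Zassenhaus theorem \cite[Theorem 26.4]{Reiner}, an order over such a domain in a semisimple algebra has only finitely many isomorphism classes of lattices of any given rank.
So $B\mathcal O$ has (F), and $B$ has (F) by Lemma \ref{lem:index}.
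Moreover a non-zero ideal of $B$ contains a non-zero element of $R'$, since $B \otimes_{R'} \mathbb K$ is simple.
Thus in both cases $B$ has (F) and its non-zero ideals have finite index.

It follows that the sum of any two of $I,\mathfrak P_1,\dots,\mathfrak P_k$ has finite index in $A$.
These ideals therefore become pairwise comaximal on localization at a prime of $R$ of height at most one.
By the Chinese remainder theorem, $A/J$ has finite index in $A/I \times \prod_j A/\mathfrak P_j$.
So $A/J$ has (F) by Lemma \ref{lem:index}, and hence so does $A$.
\end{proof}

Now let $Y$ be a finite complex of dimension at most $3$ with $\pi_1(Y) = \Z$, and write $H_j = H_j(\cover{Y})$.
Let
$$
E \subset \End_R(H_2) \times \End_R(H_3)
$$
consist of the pairs induced by those self-maps of $Y$ which are the identity on $\pi_1(Y)$.

\begin{prop}\label{prop:E}
The set $E$ is a subalgebra and has property {\rm(F)}.
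\end{prop}
\begin{proof}
A finite $2$-complex with free fundamental group has the homotopy type of a finite wedge of circles and $2$-spheres \cite[Proposition 3.3]{Wall}.
So we may assume that the $2$-skeleton $Y^2$ is the wedge of one circle and some $2$-spheres.
Put $D_2 = \pi_2(Y^2)$ and $D_3 = \pi_3(Y,Y^2)$.
Then $\partial : D_3 \to D_2$ is a complex $D$ of finitely generated free $R$-modules, with cokernel $H_2$ and kernel $H_3$.

A self-map inducing the identity on $\pi_1(Y)$ can be made cellular, and then gives a chain map of $D$.
Conversely, let $(a_2,a_3)$ be a chain map.
Map the circle by the identity and the $2$-spheres according to $a_2$.
For a $3$-cell $v \in D_3$ we have $a_2(\partial v) = \partial a_3(v)$, so the map can be extended over $v$ by a representative of $a_3(v)$.
Hence $E$ is the image of the algebra of chain maps of $D$, and so is a subalgebra.

Let $N_j$ be the double dual of the $R$-module $H_j$.
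As $R$ has global dimension two, $N_j$ is projective and so free.
Therefore $E' = \End_R(N_2) \times \End_R(N_3)$ has (F).
Let $I$ be the kernel of the natural homomorphism $E \to E'$.
Elements of $I$ take values in the torsion submodule of $H_2 \oplus H_3$, so $\delta I = 0$ for some non-zero $\delta \in R$.

Let $\mathfrak p$ be a prime of height at most one, so that $R_{\mathfrak p}$ is a principal ideal domain.
Every endomorphism of the graded module $H_*(D_{\mathfrak p})$ is then induced by a chain map, and $(H_j)_{\mathfrak p} \to (N_j)_{\mathfrak p}$ is a split surjection.
So $E_{\mathfrak p} \to E'_{\mathfrak p}$ is onto.
Thus $E/I$ has finite index in $E'$, and Lemmas \ref{lem:index} and \ref{lem:torsion} apply.
\end{proof}

\section{The proof of Theorem \ref{thm:three}}

Let $Y$ be a finite complex of dimension at most $3$ whose fundamental group is trivial or infinite cyclic.
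Suppose that $\sigma : X \to Y$ and $\rho : Y \to X$ satisfy $\rho\sigma \simeq 1_X$.
Then $\pi_1(X)$ is trivial or infinite cyclic.

If $X$ is simply connected, $H_2(X)$ is a summand of $H_2(Y)$, the group $H_3(X)$ is a summand of the free abelian group $H_3(Y)$, and the higher homology vanishes.
Since $\pi_3(X) \to H_3(X)$ is onto, there is a homology equivalence to $X$ from the wedge of the Moore space $M(H_2(X),2)$ and some $3$-spheres.
So $X$ is determined by its homology, for which there are finitely many possibilities.

If $\pi_1(X)$ is infinite, $\sigma\rho$ induces the identity on $\pi_1(Y) = \Z$.
It defines an idempotent $e \in E$, and $\sigma$ identifies $H_2(\cover{X}) \oplus H_3(\cover{X})$ with the image of $e$.
Let $X'$, $\sigma'$, $\rho'$ and $e'$ be a second set of such data, and suppose that $e = aa'$ and $e' = a'a$ with $a \in eEe'$ and $a' \in e'Ee$.
Then $a'$ maps the image of $e$ isomorphically onto the image of $e'$.
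If $h : Y \to Y$ realizes $a'$, the map $\rho'h\sigma : X \to X'$ induces isomorphisms of fundamental groups and of the homology of universal covers.
So $X \simeq X'$.
By Proposition \ref{prop:E}, $Y$ has finite capacity.

Now let $r \geq 2$.
Write $G = \Z^r = \langle s \rangle \times G'$, let $t$ be a basis element of $G'$, and define $f_n$ and $u_n = 1 + 2f_n$ as in Section 3 with $p = 2$.
Let $M_n$ be the $\Z G$-module with generators $x$ and $y$ and relations
$$
(s-1)x = 0, \qquad (s-5)y = u_nx.
$$
The relation matrix has non-zero determinant, so this presentation is a resolution (\ref{eq:resolution}).
We consider the $3$-complexes $X(M_n)$, in which there are no $4$-cells.

Write $f = f_n$ and $u = u_n$, and let $x_1,y_1,x_2,y_2$ be the generators of $M_0 \oplus M_0$.
Since $s-5$ acts as $-4$ on $x$, $x_1$ and $x_2$, the formulae
\begin{align*}
&\phi(x) = x_1, &&\phi(y) = uy_1 + 4y_2 + x_2,\\
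&\psi(x_1) = x, &&\psi(y_1) = (1-2f)y - f^2x,\\
&\psi(x_2) = f^2ux, &&\psi(y_2) = f^2y
\end{align*}
respect the relations.
They define homomorphisms $\phi : M_n \to M_0 \oplus M_0$ and $\psi : M_0 \oplus M_0 \to M_n$ with $\psi\phi = 1$.
By Lemma \ref{lem:dominate}, $X(M_0 \oplus M_0)$ dominates every $X(M_n)$.

Suppose that $X(M_m) \simeq X(M_n)$, with $\theta$ and $\Phi$ as in (\ref{eq:semilinear}).
As $M_n$ is the $\Z G$-torsion submodule of $P \oplus M_n$, the map $\Phi$ takes $M_m$ onto $M_n$.
There is an exact sequence
$$
0 \longrightarrow \Z G/(s-1) \longrightarrow M_n \longrightarrow \Z G/(s-5) \longrightarrow 0,
$$
in which the submodule is generated by $x$.
Here $\Z G/(s-1) = \Z G'$ and $\Z G/(s-5) = \Z[1/5]G'$.
So $\theta$ permutes the ideals $(s-1)$ and $(s-5)$, these being the minimal primes in the support of both $M_m$ and $M_n$.
It preserves the augmentation, and so fixes each of them.
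In particular the group element $\theta(s)$ has image $5$ in $\Z[1/5]G'$, which forces $\theta(s) = s$.

The element $s-1$ acts injectively on $\Z G/(s-5)$, so the submodule generated by $x$ is the kernel of $s-1$ and is preserved by $\Phi$.
Hence $\Phi(x) = \alpha x$ and $\Phi(y) = \beta y + \kappa x$ for some $\alpha,\beta,\kappa \in \Z G$, where $\alpha$ maps to a unit of $\Z G'$ and $\beta$ maps to a unit of $\Z[1/5]G'$.
Applying $\Phi$ to the second relation gives $(\beta u_n - 4\kappa)x = \theta(u_m)\alpha x$.
Therefore
$$
\beta u_n = \alpha\,\theta(u_m) \quad\text{in}\quad \Z G/(s-1,s-5) = (\Z/4)G'.
$$
The units of $\Z G'$ and of $\Z[1/5]G'$ all have the form $\pm5^kg$ with $g \in G'$, so the images of $\alpha$ and $\beta$ in $(\Z/4)G'$ lie in $\pm G'$.
Also $\theta$ induces an automorphism of $G/\langle s \rangle = G'$.
The two sides of the last equation thus have $n+1$ and $m+1$ non-zero coefficients respectively.
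So $m = n$, and $X(M_0 \oplus M_0)$ has infinite capacity. \qed

\end{document}
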